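\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\am}{\alpha_-}
\newcommand{\ap}{\alpha_+}
\newcommand{\apm}{\alpha_\pm}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\ul}{\underline u}
\newcommand{\Ob}{\overline\Omega}

\title[Layer profile in Allen-Cahn and FitzHugh-Nagumo]
{A short proof of the validity of the layer profile in the Allen-Cahn
equation and the FitzHugh-Nagumo system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35B25, 35C20, 35R35}
\keywords{Singular perturbation, front profile, generation of interface,
Allen-Cahn equation, FitzHugh-Nagumo system}

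\begin{document}

\begin{abstract}
Alfaro and Matano showed that the transition layers of the Allen-Cahn
equation and of the FitzHugh-Nagumo system have the profile predicted by
formal asymptotics, even when the initial data contain no layer. Their proof
quotes an optimal estimate of the thickness of the layers and a classification
of eternal solutions. We give a short proof of the full result that quotes
neither. Its main simplification is that the generation of the layer need only
be followed a small fixed distance away from the unstable state, and this can
be done by an explicit comparison with the logistic equation.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

We are concerned with the shape, for small $\ep>0$, of the solution $u^\ep$ of
the Allen-Cahn type problem
\[
({\rm P}^\ep)\quad
\begin{cases}
u_t=\Delta u+\ep^{-2}\big(f(u)-\ep g^\ep(x,t,u)\big)
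 &\text{in }\Omega\times(0,\infty)\\
\partial_\nu u=0 &\text{on }\partial\Omega\times(0,\infty)\\
u(\cdot,0)=u_0 &\text{in }\Omega,
\end{cases}
\]
and of the first component of the solution $(u^\ep,v^\ep)$ of
\[
({\rm RD}^\ep)\quad
\begin{cases}
u_t=\Delta u+\ep^{-2}\big(f(u)+\ep f_1(u,v)+\ep^2f_2^\ep(u,v)\big)
 &\text{in }\Omega\times(0,\infty)\\
v_t=D\Delta v+h(u,v) &\text{in }\Omega\times(0,\infty)\\
\partial_\nu u=\partial_\nu v=0 &\text{on }\partial\Omega\times(0,\infty)\\
(u,v)(\cdot,0)=(u_0,v_0) &\text{in }\Omega.
\end{cases}
\]
The FitzHugh-Nagumo system is the case $f_1=-\varphi(u)-v$, $f_2^\ep=0$,
$h=b_1u-b_2v$, with $b_1,b_2>0$.

In both problems $u^\ep$ forms a thin transition layer. Matched asymptotic
expansions predict where this layer lies and what its profile is. Alfaro and
Matano \cite{AM} proved that the predicted profile is correct to leading
order, although $u_0$ is independent of $\ep$. Their rescaling argument is
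brief, but it starts from the main theorems of the long paper \cite{AHM} and
from a rigidity theorem of \cite{BH}. Our purpose is to prove the whole result
from the equations in a few pages. Apart from the existence of the solutions
that appear in the statements, we take for granted only standard facts on
linear parabolic equations.

\subsection{Notation and assumptions}\label{ss:assumptions}

The setting is that of \cite{AM}. The domain $\Omega\subset\R^N$, $N\geq2$, is
smooth and bounded, with outer normal $\nu$. The function $f\in C^2(\R)$
vanishes only at $\am<a<\ap$, and
\[
f'(\apm)<0,\qquad \lambda:=f'(a)>0,\qquad \int_{\am}^{\ap}f(r)\,dr=0.
\]

In $({\rm P}^\ep)$, $g^\ep$ is $C^2$ in $x$ and $C^1$ in $(t,u)$. We assume
that there is a function $g$ such that, for $t,s,r$ in bounded sets,
$|g^\ep-g|\leq C\ep$ and
\begin{equation}\label{g}
\begin{cases}
g(x,t,r)\text{ is bounded, and uniformly Lipschitz in }r,\\
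|g(x,t,r)-g(y,s,r)|\leq C_{\Omega'}\big(|x-y|+|t-s|^{1/2}\big)
\quad\text{for }x,y\in\Omega'\subset\subset\Omega.
\end{cases}
\end{equation}
These conditions follow from those of \cite{AM}, where in addition
$\ep\Delta_xg^\ep$, $\ep g^\ep_t$ and a $C^{1+\vartheta,(1+\vartheta)/2}$ norm
of $g^\ep$ are bounded. We impose no boundary condition on $g^\ep$.

In $({\rm RD}^\ep)$, $D>0$, the functions $f_1,f_2^\ep,h$ are $C^2$, and
$f_2^\ep$ is locally bounded uniformly in $\ep$. For each $R>0$ there are
arbitrarily large $R'$ with $h(u,-R')\geq0\geq h(u,R')$ for $|u|\leq R$.

The data $u_0,v_0$ lie in $C^2(\Ob)$. The set
$\Gamma_0:=\{u_0=a\}\subset\subset\Omega$ is a closed $C^{3+\vartheta}$
hypersurface, $0<\vartheta<1$, on which $\nabla u_0\neq0$. We have $u_0<a$ in
the region $\Omega_0^-$ that it encloses, and $u_0>a$ in the outer region
$\Omega_0^+$, which is understood to include $\partial\Omega$.

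\begin{remark}[Uniform bounds]\label{rem:bounds}
Fix $R>\max(|\am|,|\ap|,\|u_0\|_\infty)$. For small $\ep$ the interval
$[-R,R]$ is invariant for $({\rm P}^\ep)$, and a rectangle
$[-R,R]\times[-R',R']$ with $R'\geq\|v_0\|_\infty$ is invariant for
$({\rm RD}^\ep)$. The classical solutions are thus global and bounded
independently of $\ep$.
\end{remark}

\subsection{Known results for the singular limit}

Let $U_0$ be the standing wave, defined by
\[
U_0''+f(U_0)=0,\qquad U_0(\pm\infty)=\apm,\qquad U_0(0)=a.
\]
It joins two saddle points in the phase plane. Hence $U_0'>0$ and, for
$\pm z\geq0$,
\begin{equation}\label{tails}
U_0'(z)\ \text{ and }\ |U_0(z)-\apm|\ \text{ are comparable to }\
e^{-\sqrt{-f'(\apm)}\,|z|}.
\end{equation}
Put $c_0:=(\int_\R U_0'^2)^{-1}$. Formal computations, going back to Allen and
Cahn \cite{AC}, locate the layer at the hypersurface $\Gamma_t$ that starts
from $\Gamma_0$ and moves by
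\[
({\rm P}^0)\qquad V_n=-(N-1)\kappa+\gamma(x,t),\qquad
\gamma(x,t):=c_0\int_{\am}^{\ap}g(x,t,r)\,dr.
\]
Here $V_n$ is the velocity along the outer normal $n$ and $\kappa$ is the mean
curvature. We write $\Omega_t^-$, $\Omega_t^+$ for the inner and outer
regions, and set $\tilde u:=\apm$ in $\Omega_t^\pm$. The limit problem
$({\rm RD}^0)$ for the system is $({\rm P}^0)$ with
$g(x,t,r):=-f_1(r,\tilde v(x,t))$, coupled to
\[
\tilde v_t=D\Delta\tilde v+h(\tilde u,\tilde v),\qquad
\partial_\nu\tilde v=0,\qquad \tilde v(\cdot,0)=v_0.
\]
This $g$ also satisfies \eqref{g}, by the local $W^{2,1}_p$ estimates for
$\tilde v$ (see \cite{LSU}).

\begin{remark}[The limit interface]\label{rem:limit}
Each limit problem has a unique smooth solution, with
$\Gamma_t\subset\subset\Omega$, on a maximal interval $[0,T^{max})$; see
\cite{CR,CXY,C2}. We fix $0<T<T_1<T^{max}$. Let $d(x,t)$ be the signed
distance to $\Gamma_t$, positive in $\Omega_t^+$. On $[0,T_1]$ it is Lipschitz
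in $t$. For some $d_0>0$ the tube $\{|d|\leq4d_0\}$ avoids $\partial\Omega$,
the function $d$ is $C^{2,1}$ in this tube, and there
\begin{equation}\label{law}
|d_t-\Delta d+\gamma|\leq C|d|.
\end{equation}
Indeed, the left-hand side vanishes on $\Gamma_t$ by $({\rm P}^0)$. Along a
normal, $d_t$ is constant, $\gamma$ is Lipschitz, and
$\Delta d=\sum_i\kappa_i/(1+\kappa_id)$, the $\kappa_i$ being the principal
curvatures.
\end{remark}

Convergence to the limit motion was established by de Mottoni and Schatzman
\cite{MS1,MS2} and by Chen \cite{C1,C2}, who located the layer within
$\cO(\ep|\ln\ep|)$. Alfaro, Hilhorst and Matano \cite{AHM} reached the optimal
order $\cO(\ep)$, from the time
\[
t^\ep:=\lambda^{-1}\ep^2|\ln\ep|
\]
onwards. Berestycki and Hamel \cite[Theorem 3.1]{BH} showed that almost planar
bistable fronts are planar, and \cite{AM} combined these two results to
identify the profile. The same scheme was later applied to a stochastic
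equation in \cite{AAKM}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}

The formal inner expansion reads
$u^\ep=U_0(d/\ep)+\ep U_1(x,t,d/\ep)+\cdots$. To compare it with the true
solution, let $\Gamma_t^\ep:=\{x\in\Omega:u^\ep(x,t)=a\}$, and let
$d^\ep(x,t)$ be the distance from $x$ to $\Gamma_t^\ep$, taken with the sign
of $u^\ep(x,t)-a$. Let $\pi(x,t)$ be a point of $\Gamma_t$ nearest to $x$. The
following statements are Theorems 2.1 and 2.2 of \cite{AM}.

\begin{theorem}[Allen-Cahn equation]\label{th:AC}
Under the assumptions of subsection \ref{ss:assumptions}, the solution of
$({\rm P}^\ep)$ has the following properties for every $\mu>1$.
\begin{enumerate}
\item[(i)] For small $\ep$ and all $t\in[\mu t^\ep,T]$, the set
$\Gamma_t^\ep$ is a smooth hypersurface and a normal graph over $\Gamma_t$.
\item[(ii)] As $\ep\to0$,
\[
\sup_{\Ob\times[\mu t^\ep,T]}
\Big|u^\ep(x,t)-U_0\Big(\frac{d^\ep(x,t)}\ep\Big)\Big|\to0.
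\]
\item[(iii)] There are functions $\theta^\ep$ on
$\bigcup_{0\leq t\leq T}(\Gamma_t\times\{t\})$, bounded uniformly in $\ep$,
such that, as $\ep\to0$,
\[
\sup_{\Ob\times[\mu t^\ep,T]}
\Big|u^\ep(x,t)-U_0\Big(\frac{d(x,t)}\ep-\theta^\ep(\pi(x,t),t)\Big)\Big|\to0.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Reaction-diffusion system]\label{th:RD}
Under the assumptions of subsection \ref{ss:assumptions}, properties
{\rm(i)--(iii)} hold for the first component of the solution of
$({\rm RD}^\ep)$, with $\Gamma_t$ given by $({\rm RD}^0)$.
\end{theorem}

Property (iii) contains the $\cO(\ep)$ thickness estimate for $t\geq\mu t^\ep$,
so a self-contained proof has to establish that estimate. This is by far the
longest part of the known proof, and it is where we save the most.

\begin{itemize}
\item \emph{Generation.} In \cite[Sections 3 and 4]{AHM} the solution is
followed all the way to $\apm$ by means of the flow of the bistable ordinary
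differential equation. We only move it a small distance $\delta$ away from
$a$. For this, $f$ can be replaced by a parabola, and one substitution
replaces the study of the flow. The next barrier does the rest, because it
tolerates a large initial defect.
\item \emph{Motion.} We replace $U_1$, away from $\Gamma_t$, by a constant of
the favorable sign. Its behavior at infinity and at $\partial\Omega$ then
plays no role.
\item \emph{Rigidity.} We keep the information that $u^\ep$ lies between two
translates of $U_0$. The eternal solutions with this property form a compact
set. Sliding all of them at once, we need no maximum principle in unbounded
domains.
\item \emph{The system.} Our barriers involve only the limit $g$. A continuity
argument therefore replaces the contraction argument of \cite[Section 7]{AHM}.
\end{itemize}

Several ideas are borrowed. Trapping the solution and then rescaling is the
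strategy of \cite{AM}. The use of two successive barriers comes from
\cite{C1,AHM}, and our first barrier is an explicit analogue of theirs. The
second has the form used in \cite{AHM}; its mechanism, including the tolerance
of a large defect, is due to Fife and McLeod \cite{FM}. Lemma \ref{lem:rigid}
is a special case of \cite[Theorem 3.1]{BH}, and our proof is a version of the
sliding method of \cite{BN,BH}. Estimating $v^\ep$ through the heat kernel is
also an idea of \cite{AHM}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main results}

We establish three facts, and then conclude by rescaling:
\begin{quote}
\begin{itemize}
\item[(a)] \emph{at time $t^\ep$, $u^\ep$ is at a fixed distance from $a$
outside an $\cO(\ep)$ neighborhood of the interface;}
\item[(b)] \emph{afterwards, up to a small error, it lies between two
translates of $U_0(d/\ep)$;}
\item[(c)] \emph{an eternal solution between two translates of $U_0$ is itself
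a translate.}
\end{itemize}
\end{quote}

From now on $U:=U_0$ and
\[
\cL u:=\ep^2(u_t-\Delta u)-f(u)+\ep g(x,t,u).
\]
In (a) and (b), $u=u^\ep$ comes from either problem. Of its equation we use
only the bound
\begin{equation}\label{H}
|\cL u|\leq\Lambda\ep^2e^{Lt}\quad\text{in }\Ob\times(0,t_*],
\qquad\text{where } t_*\leq T_1.
\end{equation}
For $({\rm P}^\ep)$ this holds with a fixed $\Lambda$, with $t_*=T_1$, and
with any $L\geq0$. Constants may depend on $\Lambda$, but never on $\ep$, $L$
or $t_*$. We always take $\ep$ small, in a way that may depend on $L$.

All comparisons rest on one observation. Suppose that $u$ and $\ul$ have zero
normal derivative and that $u>\ul$ in $\Ob$ at some initial time. If this
inequality fails later, then at a point of first contact
\begin{equation}\label{contact}
u=\ul,\qquad\nabla u=\nabla\ul,\qquad u_t-\Delta u\leq\ul_t-\Delta\ul.
\end{equation}
This is also true at a boundary point. There the Neumann condition makes the
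whole gradient of $u-\ul$ vanish, so its Hessian is nonnegative on a
half-space of directions, and hence on all directions.

We prove lower bounds only. Upper bounds follow on replacing $u$, $f(r)$,
$g(x,t,r)$, $d$ by $-u$, $-f(-r)$, $-g(x,t,-r)$, $-d$. This preserves
\eqref{law} and \eqref{H}, and we never use which side of $\Gamma_t$ is the
inner one.

\subsection{Generation of the layers: a logistic comparison}

\begin{lemma}\label{lem:gen}
There are $\delta\in(0,\ap-a)$ and $C_0>0$ such that, if \eqref{H} holds with
$t_*\geq t^\ep$, then
\[
u(\cdot,t^\ep)\geq\am-o(1)\ \text{ in }\Ob,\qquad
u(x,t^\ep)\geq a+\delta\ \text{ if }d(x,t^\ep)\geq C_0\ep.
\]
\end{lemma}

\begin{proof}
Let $G:=1+\sup|g|$, the supremum being over $t\leq T_1$ and $|r|\leq R$. By
\eqref{H},
\[
\ep^2(u_t-\Delta u)\geq f(u)-G\ep.
\]
For some $c>0$ we have $f(r)\geq c(\am-r)$ on $[-R,\am]$. So \eqref{contact}
rules out a contact with $\am-2G\ep/c-2Re^{-ct/\ep^2}$, and the first claim
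follows.

By Taylor's formula we can choose $\delta\in(0,\ap-a)$ so small that
\[
f(r)\geq\lambda(r-a)-\frac{\lambda}{4\delta}(r-a)^2\quad\text{for }|r|\leq R.
\]
With $b:=G/(\lambda\delta)$, the bounded function $Y:=(u-a)/(2\delta)-b\ep$
satisfies
\[
\ep^2(Y_t-\Delta Y)\geq\lambda(Y+b\ep)-\tfrac\lambda2(Y+b\ep)^2
-\tfrac\lambda2b\ep\geq\lambda Y(1-Y).
\]
Set $S:=Y/(1-Y)$ where $Y<1$, and $S:=+\infty$ elsewhere. Then $S\geq Y$ and,
where $S$ is finite,
\begin{equation}\label{S}
\ep^2(S_t-\Delta S)\geq\lambda S-2(1-Y)\ep^2|\nabla S|^2
\geq\lambda S-C\ep^2|\nabla S|^2.
\end{equation}

Let $\psi\in C^2(\Ob)$ be obtained from $(u_0-a)/(2\delta)$ by interpolating,
in a thin collar of $\partial\Omega$, with its minimum over that collar. Thus
$\psi\leq(u_0-a)/(2\delta)$, and $\psi$ is constant near $\partial\Omega$.
Since $\nabla u_0\ne0$ on $\Gamma_0$, there is $c'>0$ with
$\psi\geq c'd(\cdot,0)$ wherever $d(\cdot,0)\geq0$. Define
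\[
\underline S:=E(\psi-b\ep)-K\ep^2E^2,\qquad E:=e^{\lambda t/\ep^2}\geq1.
\]
For a large constant $K$,
\[
\ep^2(\underline S_t-\Delta\underline S)-\lambda\underline S
+C\ep^2|\nabla\underline S|^2
=\ep^2E^2\big(-\lambda K-E^{-1}\Delta\psi+C|\nabla\psi|^2\big)<0.
\]
Initially $S>\underline S$. Near a point of first contact $S$ would be finite,
and \eqref{contact} would contradict \eqref{S}. As $E=1/\ep$ at time $t^\ep$,
we obtain
\[
S(x,t^\ep)>\psi(x)/\ep-b-K.
\]
Now $|d(x,t^\ep)-d(x,0)|\leq Ct^\ep\leq\ep$. So if $d(x,t^\ep)\geq C_0\ep$
with $C_0$ large, then $S\geq1$. This means $Y\geq1/2$, whence
$u\geq a+\delta$.
\end{proof}

\subsection{Thickness of the layers: trapping between two waves}

\begin{lemma}\label{lem:trap}
There are $P\geq1$ and $L_0,\beta,C>0$ such that, if \eqref{H} holds with
$L\geq L_0$, then in $\Ob\times[t^\ep,t_*]$
\begin{equation}\label{trap}
U\Big(\frac d\ep-Pe^{Lt}\Big)-\rho(t)\leq u\leq
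U\Big(\frac d\ep+Pe^{Lt}\Big)+\rho(t),
\end{equation}
where $\rho(t):=C\big(\ep+e^{-\beta(t-t^\ep)/\ep^2}\big)$.
\end{lemma}

\begin{proof}
\emph{Step 1: a bounded corrector.} Let $F$ be bounded and continuous on $\R$,
with $\int_\R FU'=0$. Then
\[
\phi(z):=U'(z)\int_0^z\frac1{U'(s)^2}\int_{-\infty}^sF(r)U'(r)\,dr\,ds
\]
solves $\phi''+f'(U)\phi=F$. The inner integral also equals
$-\int_s^\infty FU'$, so its modulus is at most $C\|F\|_\infty U'(s)$ by
\eqref{tails}. Using \eqref{tails} again,
$|\phi|+|\phi'|\leq C\|F\|_\infty$.

Extend $g$ constantly in time outside $[0,T_1]$, and mollify it at scale $\ep$
in $x$ and $\ep^2$ in $t$. By \eqref{g}, the result $\bar g$ satisfies, in the
tube of Remark \ref{rem:limit},
\[
|\bar g-g|\leq C\ep,\qquad
|\nabla_x\bar g|+\ep|\Delta_x\bar g|+\ep|\bar g_t|\leq C.
\]
Let $U_1(x,t,\cdot)$ be the function $\phi$ associated with
\[
F=\bar g(x,t,U)-\bar\gamma(x,t)U',\qquad
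\bar\gamma:=c_0\int_{\am}^{\ap}\bar g(x,t,r)\,dr.
\]
The definition of $c_0$ gives $\int FU'=0$, and the same holds for the
derivatives of $F$ in $x$ and $t$. Take a smooth cutoff $\chi=\chi(d)\in[0,1]$,
equal to $1$ for $|d|\leq d_0$ and to $0$ for $|d|\geq2d_0$, and set
\[
\Phi(x,t,z):=\chi U_1-(1-\chi)\frac{2G}{\min_\pm|f'(\apm)|}.
\]
Since $\phi$ depends linearly on $F$,
\begin{equation}\label{Phi1}
|\Phi|+|\Phi_z|+|\nabla_x\Phi_z|+\ep|\Delta_x\Phi|+\ep|\Phi_t|\leq C.
\end{equation}
Moreover, if $\chi=1$ or if $|z|$ is large,
\begin{equation}\label{Phi2}
\Phi_{zz}+f'(U)\Phi\geq g(x,t,U)-\chi\gamma U'-C\ep.
\end{equation}

\emph{Step 2: the barrier.} Put $q_0:=\ap-a-\delta/2$. There are $A,\beta>0$
such that
\begin{equation}\label{FM}
f(U-q)-f(U)\geq(2\beta-AU')\,q\quad\text{on }\R,
\quad\text{for }0\leq q\leq q_0+\delta/4.
\end{equation}
Indeed, $(f(r-q)-f(r))/q$ extends continuously to $q=0$, and it is positive at
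$r=\apm$ for all these $q$. It is therefore at least some $2\beta$ for $r$
near $\apm$. Where $U$ is not near $\apm$, the quotient is bounded and $U'$ has
a positive lower bound.

Let $\hat d:=\zeta(d)$, where $\zeta$ is smooth and nondecreasing, $\zeta(s)=s$
for $|s|\leq2d_0$, and $\zeta'(s)=0$ for $|s|\geq3d_0$. For $t\geq t^\ep$ define
\[
\ul:=U(z)+\ep\Phi(x,t,z)-q(t),\qquad z:=\frac{\hat d(x,t)}\ep-p(t),
\]
where
\[
q:=\eta+B\ep^2e^{Lt},\qquad p:=Pe^{Lt}-\frac A\beta\eta,\qquad
\eta:=q_0e^{-\beta(t-t^\ep)/\ep^2}.
\]
Near $\partial\Omega$, $\ul$ does not depend on $x$. Fix $P\geq1+Aq_0/\beta$ so
large that
\[
U(C_0-P+Aq_0/\beta)\leq\am+q_0/2.
\]
The constant $B>0$ is chosen in Step 3, and $L_0:=AB/P$. For $L\geq L_0$ and
small $\ep$ we have $0\leq p\leq Pe^{Lt}$, $0\leq q\leq q_0+\delta/4$ and
\begin{equation}\label{pq}
-\ep^2q'\leq\beta q,\qquad Aq\leq\ep^2p'\leq Aq+\ep Pe^{Lt}.
\end{equation}

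At time $t^\ep$ we have $\ul\leq\ap-q_0+C\ep<a+\delta$ everywhere, and
$\ul\leq\am-q_0/2+C\ep$ where $d<C_0\ep$. Hence $\ul<u$ at that time, by Lemma
\ref{lem:gen}.

\emph{Step 3: the differential inequality.} In this step the constants do not
depend on $P$ or $B$. Where $|d|\geq d_0$ we have $|z|\geq d_0/(2\ep)$, so
\eqref{Phi2} applies at every point. Where $|\nabla\hat d|\neq1$ we have
$\Phi_{zz}=0$ and $U''(z)=\cO(\ep^2)$. The chain rule and \eqref{Phi1} thus give
\begin{align*}
\ep^2(\ul_t-\Delta\ul)={}&-U''-\ep\Phi_{zz}+\ep U'(\hat d_t-\Delta\hat d)\\
&-\ep^2p'U'-\ep^2q'+\cO(\ep^2+\ep^3p'),
\end{align*}
while
\[
-f(\ul)+\ep g(x,t,\ul)=-f(U-q)-\ep f'(U)\Phi+\ep g(x,t,U)+\cO(\ep^2+\ep q).
\]
We add these identities and use $-U''=f(U)$, \eqref{Phi2} and \eqref{pq}:
\begin{align*}
\cL\ul\leq{}&\big[f(U)-f(U-q)-AqU'\big]+\beta q\\
&+\ep U'(\hat d_t-\Delta\hat d+\chi\gamma)+C\big(\ep q+\ep^2Pe^{Lt}\big).
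\end{align*}
The bracket is at most $-2\beta q$ by \eqref{FM}. Next,
$|\hat d_t-\Delta\hat d+\chi\gamma|\leq C|\hat d|=C\ep|z+p|$. This is
\eqref{law} where $|d|\leq d_0$, and it follows from boundedness elsewhere.
Since $(1+|z|)U'(z)$ is bounded, we arrive at
\[
\cL\ul\leq-(\beta-C\ep)q+C\ep^2Pe^{Lt}
\leq\big(CP-\tfrac12\beta B\big)\ep^2e^{Lt}<-\Lambda\ep^2e^{Lt},
\]
provided that $B$ is large. Thus $\cL\ul<\cL u$, and \eqref{contact} excludes a
first contact. So $u>\ul$ up to time $t_*$. This gives the lower bound in
\eqref{trap}, because $p\leq Pe^{Lt}$ and replacing $\hat d$ by $d$ costs only
an exponentially small error.
\end{proof}

\subsection{Eternal solutions between two waves}

\begin{lemma}\label{lem:rigid}
Let $|n|=1$ and $M>0$. Let $w(z,\tau)$ solve $w_\tau=\Delta w+f(w)$ in
$\R^N\times\R$, with
\[
U(z\cdot n-M)\leq w(z,\tau)\leq U(z\cdot n+M).
\]
Then $w=U(z\cdot n-z^*)$ for some constant $z^*$.
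\end{lemma}

\begin{proof}
We may assume $z\cdot n=z_N$, and we write $X=(z,\tau)$. The set $\mathcal K$
of all such solutions is invariant under translations that preserve $z_N$. By
interior parabolic estimates it is compact for locally uniform convergence.
Call a vector $e\in\R^{N+1}$ with $e_N>0$ \emph{good} if
\[
w(X)\leq w(X+e)\quad\text{for all }w\in\mathcal K\text{ and all }X.
\]
The good vectors form a closed subset of the half-space $\{e_N>0\}$, and this
subset contains $\{e_N\geq2M\}$. We show that it is open.

Suppose that vectors $e^k$ which are not good converge to a good vector $e$.
The difference $w(X)-w(X+e^k)$ tends to $0$ uniformly as $|z_N|\to\infty$. So
its positive supremum over $w$ and $X$ is attained, at some $w_k\in\mathcal K$
and some $X_k$ on the $z_N$ axis. At this maximum the equation yields
\[
f(w_k(X_k))\geq f(w_k(X_k+e^k)),\qquad\text{although}\quad
w_k(X_k)>w_k(X_k+e^k).
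\]
Since $f$ is strictly decreasing near $\apm$, the points $X_k$ are bounded.
Along a subsequence $(w_k,X_k)\to(w,X)$, and $w(X)\geq w(X+e)$. The
nonnegative function $w(\cdot+e)-w$ therefore vanishes at $X$. By the strong
maximum principle it vanishes for all $\tau\leq0$. One of the two sequences
$X\pm je$, $j\in\mathbb N$, stays in $\{\tau\leq0\}$, and $w$ is constant along
it. But $w$ tends to $\apm$ along this sequence, whereas $\am<w(X)<\ap$. This
is a contradiction.

By connectedness every $e$ with $e_N>0$ is good. By continuity,
$w\leq w(\cdot\pm e)$ whenever $e_N=0$. Hence $w$ depends on $z_N$ only. It
solves $w''+f(w)=0$ with limits $\apm$, so it is a translate of $U$.
\end{proof}

\subsection{Proof of (ii) in Theorem \ref{th:AC}}\label{ss:ii}

Apply Lemma \ref{lem:trap} with $t_*=T_1$ and a fixed $L\geq L_0$, and put
$M:=Pe^{LT_1}$. As $\ep\to0$, $\rho(t)\to0$ uniformly for
$t\geq\frac{1+\mu}2t^\ep$. In particular, for $t\in[\mu t^\ep,T]$,
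\begin{equation}\label{sign}
u^\ep-a\ \text{ has the sign of }d\ \text{ wherever }|d|\geq(M+1)\ep.
\end{equation}
So $\Gamma_t^\ep$ lies in $\{|d|<(M+1)\ep\}$ and meets every normal segment of
this tube. It follows that $|d^\ep-d|\leq3(M+1)\ep$.

Consider sequences $\ep_k\to0$, $t_k\in[\mu t^{\ep_k},T]$ and
$y_k\in\Gamma_{t_k}$. We pass to subsequences freely, and assume that
$n_k:=n(y_k,t_k)\to n$. The functions
\[
w_k(z,\tau):=u^{\ep_k}(y_k+\ep_kz,\,t_k+\ep_k^2\tau)
\]
are uniformly bounded and satisfy
$\partial_\tau w_k=\Delta w_k+f(w_k)+\cO(\ep_k)$, on sets that exhaust
$\R^N\times\R$. By interior $W^{2,1}_p$ estimates they converge locally
uniformly, with their spatial gradients, to an eternal solution, which is
classical by Schauder theory. For bounded $(z,\tau)$ we have
\[
\ep_k^{-1}d(y_k+\ep_kz,t_k+\ep_k^2\tau)\to z\cdot n,\qquad
\rho(t_k+\ep_k^2\tau)\to0.
\]
By \eqref{trap}, Lemma \ref{lem:rigid} applies to the limit. Thus, for some
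$z^*$,
\begin{equation}\label{blow}
u^{\ep_k}(y_k+\ep_kz,t_k)\to U(z\cdot n-z^*)\quad\text{in }C^1_{loc}(\R^N).
\end{equation}
Since $U'>0$, the sets $\Sigma_k:=(\Gamma_{t_k}^{\ep_k}-y_k)/\ep_k$ converge to
the hyperplane $\Pi:=\{z\cdot n=z^*\}$. That is, limits of points of
$\Sigma_k$ lie in $\Pi$, and each point of $\Pi$ is such a limit, by the
intermediate value theorem.

It suffices to check (ii) along a subsequence of an arbitrary sequence
$(\ep_k,x_k,t_k)$. If $d(x_k,t_k)/\ep_k\to\pm\infty$, then both terms in (ii)
tend to $\apm$, by \eqref{trap} and the bound on $d^\ep-d$. Otherwise we can
write $x_k=y_k+\ep_ks_kn_k$, with $y_k=\pi(x_k,t_k)$ and $s_k\to s$. Then
\[
u^{\ep_k}(x_k,t_k)\to U(s-z^*),\qquad
\frac{|d^{\ep_k}(x_k,t_k)|}{\ep_k}=\operatorname{dist}(s_kn_k,\Sigma_k)
\to|s-z^*|.
\]
If $s\neq z^*$, the first limit shows that $d^{\ep_k}(x_k,t_k)$ eventually has
the sign of $s-z^*$. In every case $d^{\ep_k}(x_k,t_k)/\ep_k\to s-z^*$, and (ii)
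follows.

\subsection{Proof of (i) and (iii) in Theorem \ref{th:AC}}\label{ss:i}

For small $\ep$, all $t\in[\mu t^\ep,T]$ and all $y\in\Gamma_t$, the function
\[
s\mapsto u^\ep(y+\ep s\,n(y,t),t)
\]
has a positive derivative on $[-M-1,M+1]$. Otherwise \eqref{blow} would
produce a point where $U'\leq0$. By \eqref{sign}, this function takes the value
$a$ at exactly one point $s=\theta^\ep(y,t)$ of that interval, and
\[
\Gamma_t^\ep=\{y+\ep\theta^\ep(y,t)\,n(y,t):y\in\Gamma_t\}.
\]
Since $\nabla u^\ep\neq0$ on this graph, the implicit function theorem gives
(i).

Set $\theta^\ep:=0$ for $t<\mu t^\ep$, so that $|\theta^\ep|\leq M+1$
throughout. We check (iii) along the same sequences as (ii). In the first case
both terms again tend to $\apm$. In the second,
$\theta^{\ep_k}(y_k,t_k)n_k\in\Sigma_k$ forces
$\theta^{\ep_k}(y_k,t_k)\to z^*$, and both terms tend to $U(s-z^*)$. \qed

\subsection{Proof of Theorem \ref{th:RD}}

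Subsections \ref{ss:ii} and \ref{ss:i} used the equation only through
\eqref{H}, with $t_*=T_1$ and one fixed $L\geq L_0$. It remains to verify this
bound for the system, where
\[
\cL u^\ep=\ep\big(f_1(u^\ep,v^\ep)-f_1(u^\ep,\tilde v)\big)
+\ep^2f_2^\ep(u^\ep,v^\ep).
\]
Let $t_*\leq T_1$ be the largest time such that
$|v^\ep-\tilde v|\leq\ep e^{Lt}$ in $\Ob\times[0,t_*]$. By Remark
\ref{rem:bounds}, \eqref{H} holds up to $t_*$, with $\Lambda$ independent of
$L$. We show that $t_*=T_1$ if $L\geq L_0$ is large.

By \eqref{trap} and \eqref{tails}, for some $c>0$,
\begin{equation}\label{u-tilde}
|u^\ep-\tilde u|(y,s)\leq
C\exp\Big(-\frac{c\,|d(y,s)|}{\ep e^{Ls}}\Big)+\rho(s)
\quad\text{for }t^\ep\leq s\leq t_*.
\end{equation}
The Neumann heat kernel $H$ of $\partial_t-D\Delta$ in $\Omega$ has unit mass
and satisfies
\[
0\leq H(x,y,\sigma)\leq C\sigma^{-N/2}e^{-|x-y|^2/(C\sigma)}
\quad\text{for }0<\sigma\leq T_1;
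\]
see \cite[Section 3.2]{Da}. Its integral over each of the uniformly regular
hypersurfaces $\{d(\cdot,s)=\xi\}$, $|\xi|\leq d_0$, is thus at most
$C/\sqrt\sigma$. Integrating in $\xi$, and using $e^{-d_0/r}\leq r/d_0$ in the
rest of $\Omega$, we get
\begin{equation}\label{kernel}
\int_\Omega H(x,y,\sigma)\,e^{-|d(y,s)|/r}\,dy\leq\frac{Cr}{\sqrt\sigma}
\quad\text{for all }r>0.
\end{equation}

Now apply Duhamel's formula to $v^\ep-\tilde v$. The source term is bounded by
$C(|u^\ep-\tilde u|+|v^\ep-\tilde v|)$. The times $s\leq t^\ep$ and the
exponential part of $\rho$ contribute $\cO(t^\ep)$. For the remainder we use
\eqref{u-tilde}, \eqref{kernel} and the definition of $t_*$. For $t\leq t_*$
this gives
\[
|v^\ep-\tilde v|(x,t)\leq Ct^\ep+C\ep\int_0^t\frac{e^{Ls}}{\sqrt{t-s}}\,ds
\leq C\big(\ep|\ln\ep|+L^{-1/2}\big)\,\ep e^{Lt}.
\]
Since $C$ does not depend on $L$, we can fix $L$ so that the right-hand side is
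at most $\frac12\ep e^{Lt}$ for small $\ep$. By continuity, $t_*=T_1$. \qed

\begin{thebibliography}{99}

\bibitem{AAKM} M. Alfaro, D. Antonopoulou, G. Karali and H. Matano,
\emph{Generation of fine transition layers and their dynamics for the
stochastic Allen-Cahn equation}, arXiv:1812.03804.

\bibitem{AHM} M. Alfaro, D. Hilhorst and H. Matano, \emph{The singular limit
of the Allen-Cahn equation and the FitzHugh-Nagumo system}, J. Differential
Equations \textbf{245} (2008), 505--565.

\bibitem{AM} M. Alfaro and H. Matano, \emph{On the validity of formal
asymptotic expansions in Allen-Cahn equation and FitzHugh-Nagumo system with
generic initial data}, Discrete Contin. Dyn. Syst. Ser. B \textbf{17} (2012),
1639--1649; arXiv:1111.3540.

\bibitem{AC} S. M. Allen and J. W. Cahn, \emph{A microscopic theory for
antiphase boundary motion and its application to antiphase domain coarsening},
Acta Metall. \textbf{27} (1979), 1085--1095.

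\bibitem{BH} H. Berestycki and F. Hamel, \emph{Generalized travelling waves
for reaction-diffusion equations}, Contemp. Math. \textbf{446} (2007),
101--123.

\bibitem{BN} H. Berestycki and L. Nirenberg, \emph{On the method of moving
planes and the sliding method}, Bol. Soc. Brasil. Mat. \textbf{22} (1991),
1--37.

\bibitem{C1} X. Chen, \emph{Generation and propagation of interfaces for
reaction-diffusion equations}, J. Differential Equations \textbf{96} (1992),
116--141.

\bibitem{C2} X. Chen, \emph{Generation and propagation of interfaces in
reaction-diffusion systems}, Trans. Amer. Math. Soc. \textbf{334} (1992),
877--913.

\bibitem{CR} X. Chen and F. Reitich, \emph{Local existence and uniqueness of
solutions of the Stefan problem with surface tension and kinetic
undercooling}, J. Math. Anal. Appl. \textbf{164} (1992), 350--362.

\bibitem{CXY} X.-Y. Chen, \emph{Dynamics of interfaces in reaction diffusion
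systems}, Hiroshima Math. J. \textbf{21} (1991), 47--83.

\bibitem{Da} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge
University Press, 1989.

\bibitem{FM} P. C. Fife and J. B. McLeod, \emph{The approach of solutions of
nonlinear diffusion equations to travelling front solutions}, Arch. Rational
Mech. Anal. \textbf{65} (1977), 335--361.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva,
\emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc.,
1968.

\bibitem{MS1} P. de Mottoni and M. Schatzman, \emph{Development of interfaces
in $\R^N$}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{116} (1990), 207--220.

\bibitem{MS2} P. de Mottoni and M. Schatzman, \emph{Geometrical evolution of
developed interfaces}, Trans. Amer. Math. Soc. \textbf{347} (1995),
1533--1589.

\end{thebibliography}

\end{document}
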